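\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cc}{\mathfrak{c}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title[Independent families and separation of antichains]{Independent families and separation of antichains: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Koszmider and Shelah that an infinite Boolean
algebra with the weak subsequential separation property has an independent family of size
continuum. We make an independent sequence disjoint along each member of an almost disjoint
family and split the resulting antichains. No Stone spaces, superatomic algebras, quotients or
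embedding theorems are needed. The same argument gives the version for spaces $C(K)$
due to Koszmider and Silber.
\end{abstract}

\maketitle

\section{Independent families}

For an element $A$ of a Boolean algebra $\mathcal A$ we write $A^{1}=A$ and denote its
complement by $A^{-1}$. A family $\{A_i: i\in I\}\subseteq\mathcal A$ is called independent if
$$A_{i_1}^{\varepsilon_1}\wedge\dots\wedge A_{i_k}^{\varepsilon_k}\neq0$$
for all distinct $i_1,\dots,i_k\in I$ and all signs $\varepsilon_1,\dots,\varepsilon_k\in\{1,-1\}$.
In particular, distinct indices then give distinct elements. An antichain is a set of pairwise disjoint
elements. We put $\N=\{0,1,\dots\}$ and $\cc=2^{\aleph_0}$. Other Boolean terminology follows
\cite{handbook}.

We will use two textbook facts. First, an infinite Boolean algebra has a countably infinite
antichain. (Cut $1$ into two nonzero parts. One of them has infinitely many elements below it; put
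the other aside and repeat.) Second, there is an almost disjoint family of size $\cc$, that is, a family of
$\cc$ infinite subsets of $\N$ with finite pairwise intersections. (Identify $\N$ with the set of nodes of the
binary tree and take the branches.) The separation property in question is the following:

\begin{definition}[\cite{ks}]
An element $A$ splits an antichain if infinitely many of its members lie below $A$ and
infinitely many lie below $A^{-1}$. A Boolean algebra has the weak subsequential separation
property if each of its countably infinite antichains is split by some element of the algebra.
\end{definition}

This property follows from Haydon's subsequential completeness property \cite{haydon}, under
which Argyros obtained an uncountable independent family (Proposition 1G of \cite{haydon}).
Koszmider and Shelah weakened the hypothesis and reached the continuum in Theorem 1.4
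of \cite{ks}. Our aim is a simpler proof of their result:

\begin{theorem}[Koszmider, Shelah]\label{main}
Every infinite Boolean algebra $\mathcal A$ with the weak subsequential separation property has an
independent family of size $\cc$.
\end{theorem}

\begin{proof}
Fix a countably infinite antichain and call $B\in\mathcal A$ large if infinitely many of its members lie
below $B$. A large $B$ can be cut into two large parts $B\wedge A$ and $B\wedge A^{-1}$: take $A$
which splits the members lying below $B$. So, starting from the large element $1$, we can choose
$D_0,D_1,\dots$ such that all the meets $D_0^{\pm1}\wedge\dots\wedge D_{n-1}^{\pm1}$ are large.
Namely, at stage $n$ cut each of these $2^n$ disjoint meets into two large parts and let $D_n$
be the join of the first parts. Large elements are nonzero, so $\{D_n:n\in\N\}$ is independent.

Let $\mathcal X$ be an almost disjoint family of size $\cc$. For each $X\in\mathcal X$ the elements
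$$E_{X,n}=D_n\wedge\bigwedge_{m\in X,\ m<n}D_m^{-1}\qquad(n\in X)\leqno(*)$$
are nonzero and pairwise disjoint. Let $A_X$ split this antichain. We claim that
$\{A_X:X\in\mathcal X\}$ is independent.

Take distinct $X_1,\dots,X_k\in\mathcal X$ and signs $\varepsilon_1,\dots,\varepsilon_k$.
For each $i$ infinitely many $n\in X_i$ satisfy $E_{X_i,n}\leq A_{X_i}^{\varepsilon_i}$, so by almost
disjointness one of them, say $n_i$, belongs to no $X_j$ with $j\neq i$. Then none of
$n_1,\dots,n_k$ is in the finite set $G=\bigcup_{j}\{m\in X_j: m<n_j\}$, and the independence of the
$D_n$ gives
\[
\bigwedge_{i=1}^k A_{X_i}^{\varepsilon_i}\ \geq\ \bigwedge_{i=1}^k E_{X_i,n_i}
\ =\ \bigwedge_{i=1}^k D_{n_i}\wedge\bigwedge_{m\in G}D_m^{-1}\ \neq\ 0.\qedhere
\]
\end{proof}

The plan of splitting continuum many antichains, arranged so that late terms of different antichains
have a nonzero meet, is that of \cite{ks}. The simplification lies in producing the antichains, which is
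most of the work there. In \cite{ks} an independent sequence is found by passing to the Stone
space and using two structure theorems: infinite scattered compact spaces have nontrivial convergent
sequences, and algebras which are not superatomic have infinite free subalgebras. Then an auxiliary algebra with
generators indexed by the binary tree is defined as a quotient of a free algebra. It is embedded in
$\mathcal A$ by the universality of the countable free algebra, and a computation with the kernel of the
quotient map shows that the relevant meets are nonzero. Above, the independent sequence comes
straight from the separation property, and the formula $(*)$ replaces the quotient, the embedding
and the computation.

The devices we use instead are classical. The first paragraph of the proof is the usual construction
of an independent sequence in an atomless algebra, with ``large'' in place of ``nonzero'', and $(*)$
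is the usual way of making a sequence disjoint. The numbers $n_i$ are chosen as in the known proof
that the sets $\{F\subseteq\N: F\hbox{ is finite and }F\cap X\neq\emptyset\}$, for $X$ in an
almost disjoint family, are independent. See \cite{geschke} for a collection of such constructions.

For completeness we include the standard consequence drawn in \cite{ks}.

\begin{corollary}\label{cor}
Let $K$ be the Stone space of an infinite Boolean algebra with the weak subsequential separation
property. Then $\beta\N$ embeds in $K$, and the Banach space $C(K)$ of continuous real functions
on $K$ has $\ell_\infty$ as a quotient.
\end{corollary}

\begin{proof}
The characteristic functions of $\cc$ independent clopen sets define a continuous map
$\phi:K\to\{0,1\}^{\cc}$ whose range is dense and closed, so $\phi$ is onto. Being zero-dimensional
and of weight $\cc$, the space $\beta\N$ may be regarded as a subspace of $\{0,1\}^{\cc}$. Choose
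$\psi(n)\in\phi^{-1}(n)$ for $n\in\N$ and extend $\psi$ to a continuous map from $\beta\N$ into $K$. Then
$\phi\circ\psi$ is the identity on $\N$, hence on $\beta\N$, so $\psi$ is an embedding. By Tietze's
theorem the operator $f\mapsto f\circ\psi$ maps $C(K)$ onto $C(\beta\N)=\ell_\infty$.
\end{proof}

\section{Spaces of continuous functions}

It is remarked in \cite{ks} that the theorem has a counterpart for compact spaces which need not be
totally disconnected. Such a result was proved by Koszmider and Silber in Section 7 of \cite{silber},
using functions indexed by the binary tree and disjoint along its branches. Here we check that the
proof of \ref{main} also covers this case.

\begin{proposition}[Koszmider, Silber]
Let $K$ be an infinite compact Hausdorff space. Suppose that for every sequence of continuous
functions $f_n:K\to[0,1]$ with $f_nf_m=0$ for $n\neq m$ there is a continuous $f:K\to[0,1]$ such that
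$f_n\leq f$ for infinitely many $n$ and $f_nf=0$ for infinitely many $n$. Then $\beta\N$ embeds in $K$
and $C(K)$ has $\ell_\infty$ as a quotient.
\end{proposition}

\begin{proof}
All real functions below are continuous with values in $[0,1]$. Since $K$ has infinitely many
pairwise disjoint nonempty open sets, there are functions $g_j$ and points $p_j$, for $j\in\N$, with
$g_j(p_j)=1$ and $g_ig_j=0$ for $i\neq j$. Call a function $b$ large if $J_b=\{j: b(p_j)=1\}$ is infinite.
For such $b$ the hypothesis applied to $(g_j)_{j\in J_b}$ gives a function $u_b$ such that $bu_b$
and $b(1-u_b)$ are large.

We choose $d_0,d_1,\dots$ so that all the products $b=b_0\cdots b_{n-1}$ with
$b_m\in\{d_m,1-d_m\}$ are large. At stage $n$ these $2^n$ products add up to $1$, and we put
$d_n=\sum_b bu_b$. Wherever $b=1$ we have $d_n=u_b$, so $bd_n$ and $b(1-d_n)$ are large,
as needed.

For $X\in\mathcal X$ and $n\in X$, with $\mathcal X$ as before, let
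$$e_{X,n}=\max\Big(0,\ 2d_n\prod_{m\in X,\ m<n}(1-d_m)-1\Big).$$
If $m<n$ are in $X$, then $e_{X,m}e_{X,n}=0$, because the first factor vanishes where $d_m\leq1/2$ and
the second where $d_m\geq1/2$. Let $f_X$ be given by the hypothesis for $(e_{X,n})_{n\in X}$.

Given distinct $X_1,\dots,X_k\in\mathcal X$ and $t_1,\dots,t_k\in\{0,1\}$, choose
$n_i\in X_i\setminus\bigcup_{j\neq i}X_j$ such that $e_{X_i,n_i}\leq f_{X_i}$ if $t_i=1$, and
$e_{X_i,n_i}f_{X_i}=0$ if $t_i=0$. Define $G$ as in the proof of \ref{main}. As no $n_i$ is in $G$ and
large functions attain the value $1$, there is $p\in K$ with $d_{n_i}(p)=1$ for all $i$ and $d_m(p)=0$ for
all $m\in G$. Then $e_{X_i,n_i}(p)=1$, and so $f_{X_i}(p)=t_i$, for all $i$. Hence the range of
$\phi=(f_X)_{X\in\mathcal X}:K\to[0,1]^{\mathcal X}$, being closed, includes $\{0,1\}^{\mathcal X}$.
It therefore includes a copy of $\beta\N$, and we finish as in the proof of \ref{cor}.
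\end{proof}

\end{document}
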